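\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\E{{\mathbb E}}\def\P{{\mathbb P}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}\def\cI{{\mathcal I}}\def\nn{{\mathfrak n}}\def\vv{{\mathsf v}}
\DeclareMathOperator{\Ai}{Ai}
\newtheorem{thm}{Theorem}\newtheorem{prop}{Proposition}\newtheorem{lem}{Lemma}

\begin{document}
\title{Persistence probabilities for an integrated random walk bridge with arbitrary endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact asymptotics of the probability that an integrated random walk stays nonnegative when the walk and its integral end at a prescribed point, uniformly in that point. For the simple random walk we cover every endpoint, and for lattice walks with exponential moments the whole Cram\'er range. The known rate $n^{-1/2}$ belongs to bounded endpoints. For macroscopic endpoints there is a phase transition, with rate $n^{-1/6}$ at criticality and a crossover given by the map-Airy density. We also treat bridges with both ends far from zero.
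\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
Persistence theory asks for the probability that a process keeps its sign for a long time; see the survey \cite{AS}. We study this question for integrated random walks. Let $X,X_1,X_2,\dots$ be i.i.d.\ and put
\[
S_n=S_{n-1}+X_n,\quad A_n=A_{n-1}+S_n,\quad Z_n=(S_n,A_n),\quad
\Omega_n^+=\{A_1,\dots,A_n\ge0\}.
\]
We take $Z_0=0$ unless a starting point is shown as a subscript. Given $Z_n$, the path $A$ models a polymer with Laplacian interaction whose height and slope are prescribed at both ends. On $\Omega_n^+$ the polymer respects a hard wall \cite{CD}.

For the simple random walk, Sinai \cite{Sinai} showed that $\P(\Omega_n^+)\asymp n^{-1/4}$; see \cite{Vys,DDG} for other walks. Aurzada, Dereich and Lifshits \cite{ADL} proved for the simple walk that
\begin{equation}\label{adl}
\P(\Omega_{4n}^+\mid Z_{4n}=0)\asymp n^{-1/2},
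\end{equation}
as conjectured by Caravenna and Deuschel \cite{CD}. Denisov and Wachtel \cite{DW} gave exact asymptotics for aperiodic walks with more than two moments, for fixed endpoints and for endpoints on the diffusive scale $(n^{1/2},n^{3/2})$. B\"ar, Duraj and Wachtel \cite{BDW} added functional limit theorems. Donderwinkel and Kolesnik \cite{DK} computed the constant in \eqref{adl}. Beyond the diffusive scale we know only of results without a wall \cite{HV,AKW}.

Our aim is to replace the endpoint $0$ in \eqref{adl} by an arbitrary one and to find the probability up to a factor $1+o(1)$.

We assume that $\E X=0$ and $\E X^2=1$. We also assume that the support of $X$ generates a discrete group $\delta\Z$, and we let $d\Z$ be the group generated by its differences. For the simple walk, $\delta=1$ and $d=2$. The values of $Z_n$ lie in a coset of $(d\Z)^2$, and \emph{endpoints are always taken in this coset}. Fix $\beta>0$ such that $\Lambda(u)=\log\E e^{uX}$ is finite near $[-\beta,\beta]$. Let $\Lambda^*$ be the Legendre transform of $\Lambda$, and let $\P^u$ be the law with all steps tilted by $e^{ux-\Lambda(u)}$. For $z=(s,a)$ put $|z|=|s|+|a|^{1/3}$.

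A \emph{profile} from $w$ to $z$ is a real sequence $\phi_{-1},\dots,\phi_n$ with $(\phi_0-\phi_{-1},\phi_0)=w$ and $(\phi_n-\phi_{n-1},\phi_n)=z$. Its \emph{curvatures} are $x_j=\phi_j-2\phi_{j-1}+\phi_{j-2}$. Let
\[
\cI=\inf\Big\{\sum_{j=1}^n\Lambda^*(x_j):\ \phi\ge0\text{ is a profile from $w$ to $z$}\Big\}.
\]
The boundary data are in the \emph{Cram\'er range} if a minimiser has curvatures $\Lambda'(\lambda_j)$ with $|\lambda_j|\le\beta$. We call $(\lambda_j)$ the \emph{optimal tilt}. For $w=0$, Lemma~\ref{lem:tilt} shows that
\begin{equation}\label{form}
\lambda_j=\lambda+fj\ \text{ with }\lambda\ge0,\qquad\text{or}\qquad
\lambda_j=(\lambda+fj)^+\ \text{ with }\lambda<0<f.
\end{equation}
In the second case the minimiser lies on the wall up to time $t_*=|\lambda|/f$. In the first case put $t_*=0$. Let
\begin{equation}\label{defD}
M_k=\sum_{j>t_*}\Lambda''(\lambda_j)|j-t_*|^k,\qquad D=M_0M_2-M_1^2.
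\end{equation}
With $\Ai$ the Airy function, define
\[
\vartheta(x)=\sqrt{2\pi}\,e^{x^3/12}\Big(\frac x2\Ai\Big(\frac{x^2}4\Big)-\Ai'\Big(\frac{x^2}4\Big)\Big),\qquad
J(\lambda,f)=e^{(\lambda^-)^3/(6f)}f^{1/6}\vartheta(\lambda f^{-1/3})
\]
for $f>0$. Put $J(\lambda,f)=\sqrt\lambda$ for $f\le0\le\lambda$. We will see that
\begin{equation}\label{Jasym}
J(\lambda,f)\sim\sqrt\lambda,\qquad J(\lambda,f)\asymp f^{1/6},\qquad J(\lambda,f)\sim f|\lambda|^{-5/2},
\end{equation}
according as $\lambda f^{-1/3}$ tends to $+\infty$, stays bounded, or tends to $-\infty$. Finally, let
\[
\rho(\lambda)=\lambda^{-1/2}\,\P^\lambda(\Omega_\infty^+),\qquad\lambda>0.
\]
This function extends continuously to $0$, with $\rho(0)>0$ (Proposition~\ref{prop:tilt}).

\begin{thm}\label{thm:main}
Let $Z_0=0$ and let $z$ be in the Cram\'er range. Parts (a) and (b) hold as $|z|\to\infty$, uniformly in $n$ and $z$.

(a) If $\lambda\ge0$, then
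\[
\P(\Omega_n^+\mid Z_n=z)\sim\rho(\lambda)\,J(\lambda,f+3\lambda/n).
\]

(b) If $\lambda<0$ and $\theta=1-t_*/n$, then
\[
\P(\Omega_n^+,\ Z_n=z)\sim\frac{d^2e^{-\cI}}{2\pi\sqrt D}\;\rho(0)\,\theta^{5/2}J(\theta\lambda,f).
\]

(c) If $z$ is fixed and $n\to\infty$, then $n^{1/2}\,\P(\Omega_n^+\mid Z_n=z)$ has a limit in $(0,\infty)$.
\end{thm}

Part (c) is the known case \cite{DW,DK}. It comes out of the same proof and completes the range. To turn (b) into a conditional probability, one divides by $\P(Z_n=z)$. Proposition~\ref{prop:llt} gives this probability whenever the problem without the wall is also in the Cram\'er range.

For macroscopic endpoints the theorem exhibits a phase transition. If $\lambda$ has a positive limit, so does the conditional probability. If $\lambda=O(n^{-1/3})$, then $\P(\Omega_n^+,Z_n=z)$ is the usual local factor $n^{-2}e^{-\cI}$ times a term of order $n^{-1/6}$. If $\lambda$ has a negative limit, that term has order $n^{-1}$.

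For the simple random walk the bound on the tilt can be removed. Call an endpoint $z=(s,a)$ with $\P(\Omega_n^+,Z_n=z)>0$ \emph{degenerate} in either of two cases.
\begin{itemize}
\item It is reached by a run of up-steps followed by a run of down-steps. Then no other path reaches it.
\item One has $s>0$ and $a\le s(s+5)/2$. Then the last step is forced to be $+1$ on $\Omega_n^+$ and can be deleted.
\end{itemize}
Together with Theorem~\ref{thm:main}(c), the next result therefore settles every endpoint in the model of \cite{ADL}.

\begin{thm}\label{thm:srw}
For the simple random walk every non-degenerate endpoint has a finite optimal tilt. Parts (a) and (b) of Theorem~\ref{thm:main} hold as $|z|\to\infty$, uniformly over all $n$ and all non-degenerate $z$.
\end{thm}

Now let both $w=(v,b)$ and $z=(s,a)$ be points of $(\delta\Z)^2$ far above the wall. Suppose that the minimiser vanishes exactly on $[t_1,t_2]$. On the two arms outside this interval the tilt is affine. If the two lines differ, we write them as
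\[
\lambda^{(1)}_j=\mu-f_1(j-t_0),\qquad\lambda^{(2)}_j=\mu+f_2(j-t_0).
\]
Then $f=f_1+f_2>0$ is the total force exerted by the wall. Define $M_k^{(i)}$ and $D_i$ as in \eqref{defD}, summing over the $i$-th arm and replacing $t_*$ by $t_i$. Put
\[
q=\frac{M_2^{(1)}}{D_1}+\frac{M_2^{(2)}}{D_2},\qquad\kappa=\Lambda'(\mu^+),\qquad\eta=\max_j|\lambda_j|,
\]
and read $\kappa/\mu$ as $1$ when $\mu\le0$.

\begin{thm}\label{thm:two}
Fix $\eps>0$. Uniformly over data in the Cram\'er range with $\min\{a,b\}\ge\eps\eta n^2$, as $n^{3/2}f\to\infty$,
\[
\P_w(\Omega_n^+,\ Z_n=z)\sim\frac{d^2e^{-\cI}}{(2\pi)^{3/2}\sqrt{D_1D_2}}\,\sqrt{\frac\kappa\mu}\;
\frac{J(\mu,f_1f_2/f)}{f\sqrt{f+\kappa q}}.
\]
\end{thm}

For $\eta\asymp1$ and $f\asymp1/n$, the factor multiplying $n^{-2}e^{-\cI}$ has order $n^{-1/2}$, $n^{-2/3}$ or $n^{-3/2}$. These cases correspond to a point of contact, to criticality and to an interval of contact.

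We do not treat weak forces $f=O(n^{-3/2})$ in Theorem~\ref{thm:two}, nor two large boundary heights of different orders. Unbounded tilts are treated only for the simple walk.

Section~\ref{sec:llt} contains a local limit theorem and describes the optimal tilt. Section~\ref{sec:bm} gives a closed formula for the entrance law of integrated Brownian motion killed at zero. Section~\ref{sec:scaling} treats diffusive endpoints, and Section~\ref{sec:tilt} treats the tilted walk. The theorems are proved in Section~\ref{sec:proofs}.

\subsection{Overview of the proof and notation}
Under the optimal tilt, the drift overtakes the fluctuations after a time of order $r=(\lambda^++|f|^{1/3})^{-2}$. Up to time $t_*+O(r)$ the walk is comparable to the untilted one. Afterwards the wall is irrelevant and a local limit theorem applies. The function $J$ is identified by time inversion. For Theorem~\ref{thm:two} we cut the path at its minimum, which leaves two paths of the kind treated in Theorem~\ref{thm:main}.

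We take from \cite{ADL} the splitting of a bridge into three pieces, the last of them reversed. Cutting at the extremum with a free initial slope is an idea of Dembo, Ding and Gao \cite{DDG}; see also \cite{MRZ}.

Write
\[
K_n(w,z)=\P_w(\Omega_n^+,Z_n=z),\qquad\sigma_t(s,a)=(t^{-1/2}s,t^{-3/2}a),\qquad z^*=(-s,a-s).
\]
Coordinates are always named $w=(v,b)$ and $z=(s,a)$. Put $A_{-1}=A_0-S_0$ and $H=\{z:a\ge0,\ a-s\ge0\}$. The reversed path $(A_{n-1-k})_k$ is an integrated walk from $Z_n^*$ with steps $X_n,\dots,X_1$. Hence $K_n(w,z)=K_n(z^*,w^*)$ for $w,z\in H$.

Given a sequence $\lambda_1,\dots,\lambda_n$, extend it linearly to $j=0$ and $j=n+1$, and put $\nu_k=\lambda_k-2\lambda_{k+1}+\lambda_{k+2}$. Summation by parts gives
\begin{equation}\label{parts}
\sum_{j=1}^n\lambda_jX_j=\lambda_{n+1}S_n-(\lambda_{n+1}-\lambda_n)A_n-\lambda_1S_0+(\lambda_1-\lambda_0)A_0+\sum_{k=1}^{n-2}\nu_kA_k.
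\end{equation}
Fix $\beta'>\beta$ with $\Lambda$ finite near $[-\beta',\beta']$. On this interval $\Lambda'(u)/u\asymp\Lambda''(u)\asymp1$. The centred normal density with covariance $\Sigma$ is denoted by $\nn_\Sigma$. Non-integer times of the walk are rounded up. Uniform statements are proved along arbitrary sequences, and we pass to subsequences freely.

\section{Local limit theorem and optimal tilts}\label{sec:llt}
\subsection{The local limit theorem}

\begin{prop}\label{prop:llt}
Under $\Q$ let the steps be independent, the $j$-th one tilted by $u_j\in[-\beta',\beta']$. Let $\bar z$ and $\Sigma$ be the mean and the covariance of $Z_n$. Then, uniformly in $(u_j)$,
\[
\sup_z n^2\,\big|\Q(Z_n=z)-d^2\nn_\Sigma(z-\bar z)\big|\to0.
\]
\end{prop}

\begin{proof}
Let $\|t\|$ be the distance from $t$ to $(2\pi/d)\Z$. All tilted laws dominate one finitely supported measure of span $d$. So their characteristic functions are bounded by $e^{-c\|t\|^2}$. We claim that, for $|t_1|,|t_2|\le\pi/d$ and $n\ge2$,
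\begin{equation}\label{fourier}
T:=\sum_{j=1}^n\|t_1+jt_2\|^2\ge c\min\{n,\ nt_1^2+n^3t_2^2\}.
\end{equation}
Pairing $j$ with $j+k$ gives $T\ge n\|kt_2\|^2/8$ for $k\le n/2$. Take the largest such $k$ with $k|t_2|\le\pi/d$. This gives $T\ge c\min\{n,n^3t_2^2\}$. Since also $nt_1^2\le2T+2n^3t_2^2$, the claim follows.

The characteristic function of $Z_n$ is therefore at most $e^{-cn}+e^{-c(nt_1^2+n^3t_2^2)}$ on $[-\pi/d,\pi/d]^2$. Apply Fourier inversion in the variables $n^{1/2}t_1$ and $n^{3/2}t_2$. Lyapunov's central limit theorem and dominated convergence finish the proof.
\end{proof}

We will often use the following consequence, the \emph{block bound}. Given all steps outside a block of $m$ consecutive ones, $Z_n$ takes any prescribed value with probability at most $Cm^{-2}$.

\subsection{The shape of the optimal tilt}

\begin{lem}\label{lem:tilt}
In the Cram\'er range the minimiser $\phi$ is unique, and (a)--(c) hold.

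(a) For $1\le k\le n-2$ we have $\nu_k\ge0$ and $\nu_k\phi_k=0$. The zeros of $\phi$ in $\{0,\dots,n-1\}$ form an interval.

(b) If $w=0$, the tilt has the form \eqref{form}.

(c) Let $\phi_0,\phi_{n-1}>0$ and $f=\sum\nu_k>0$. Then $t_0\in[t_1+1,t_2+1]$. If $\mu>0$, then $t_2\le t_1+1$ and $\lambda_j=\max\{\lambda_j^{(1)},\lambda_j^{(2)}\}$. If $\mu\le0$, then $f_1,f_2>0$ and $\lambda_j=\max\{\lambda_j^{(1)},\lambda_j^{(2)},0\}$.

(d) Let $\Lambda$ be finite everywhere, and let $F$ be a compact subset of the interior of the convex hull of the support. If some nonnegative profile from $0$ to $z$ has curvatures in $F$, then $z$ is in the Cram\'er range, with $\beta$ depending only on $F$.
\end{lem}

\begin{proof}
Uniqueness follows from strict convexity.

(a) The derivative of the cost with respect to $\phi_k$ is $\nu_k$. This gives the first assertion. Now replace $\phi$ by $0$ between two zeros. The curvatures inside become $0$. Those centred at the two zeros do not increase and remain nonnegative. So the cost does not increase, and by uniqueness nothing has changed.

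(b) Let $t\le n-2$ be maximal with $\phi_t=0$. By (a), $\lambda_j=0$ for $j\le t$, and $\lambda_j$ is affine for $j\ge t+1$, with slope $f$ say. Moreover $\lambda_{t+1}\ge0$, and $\nu_t=f-\lambda_{t+1}\ge0$ if $t\ge1$. This is \eqref{form}.

(c) The tilt is convex. It is affine for $j\le t_1+1$ and for $j\ge t_2+1$, positive at these two indices, and zero strictly between them. Also $\lambda_j^{(2)}-\lambda_j^{(1)}=\sum_k\nu_k(j-k-1)$. The assertions follow.

(d) The function $\Lambda^*$ is coercive and lower semicontinuous, with infinite slope at the ends of its domain. So a minimiser exists and has finite tilts. Let $x_j\in F$ be the curvatures of the given profile. By \eqref{parts} and (a), $\sum\lambda_j(\Lambda'(\lambda_j)-x_j)\le0$. Each term is at least $c|\lambda_j|-C$. Hence the nonzero $|\lambda_j|$ have a bounded average. By \eqref{form} their maximum is bounded too.
\end{proof}

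\section{The Brownian problem}\label{sec:bm}
Let $\Gamma=(B,I)$ be Brownian motion paired with its integral. Denote its transition density by $g_t(w,z)$, so that
\[
g_t(z):=g_t(0,z)=\frac{\sqrt3}{\pi t^2}\exp\Big(-\frac{2s^2}t+\frac{6sa}{t^2}-\frac{6a^2}{t^3}\Big).
\]
Let $\zeta=\inf\{t>0:I_t\le0\}$, and let $g_t^+(w,z)$ be the density killed at $\zeta$.

Call $w$ \emph{regular} if $b>0$ or $b=0<v$. The origin is polar \cite{McK}, so from a regular point $I$ crosses zero at time $\zeta$. Hence Donsker's theorem holds with killing whenever the rescaled starting points have nonnegative heights and converge to a regular point. For the same reason, the killed law of $\Gamma_t$ is continuous at regular starting points.

We use three published results.
\begin{itemize}
\item[(K1)] For $b>0$ the limit $h_0(w)=\lim t^{1/4}\P_w(\zeta>t)$ exists and is positive. It satisfies $\frac12\partial_v^2h_0+v\partial_bh_0=0$ and $h_0(w)\le C|w|^{1/2}$. See \cite{GJW} and \cite[Sections 1.2 and 2]{DW}.
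\item[(K2)] For $v,b>0$ the law of $\sigma_t\Gamma_t$ given $\zeta>t$ converges weakly. The limit $\mathfrak m$ is absolutely continuous and does not depend on $w$. See \cite[Proposition 1 and Section 2.1]{BDW}.
\item[(K3)] For $b>0$ the sequence $n^{1/4}\P_w(A_1,\dots,A_n>0)$ converges. The limit is positive if the walk can reach $(0,\infty)^2$ while $A$ stays positive. In that case the conditional law of $\sigma_nZ_n$ converges to $\mathfrak m$. See \cite[Theorem 1]{DW} and \cite[Theorem 1]{BDW}.
\end{itemize}

The Airy equation gives
\[
\vartheta'(x)=\sqrt{\pi/2}\,e^{x^3/12}\Ai(x^2/4)>0,\qquad2\vartheta''-x^2\vartheta'+\tfrac x2\vartheta=0.
\]
Recall that $\Ai(y)\sim(4\pi)^{-1/2}y^{-1/4}e^{-2y^{3/2}/3}$ as $y\to\infty$. Integrating $\vartheta'$, we get $\vartheta(x)\sim\sqrt x$ at $+\infty$ and $\vartheta(x)\sim|x|^{-5/2}e^{x^3/6}$ at $-\infty$. This proves \eqref{Jasym}. Put
\[
h(v,b)=(6b)^{1/6}\vartheta\big(2v(6b)^{-1/3}\big),\qquad h(v,0)=\sqrt{2v^+}.
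\]
This function is continuous on $\{b\ge0\}$, nondecreasing in $v$, and positive at regular points. It satisfies
\[
h(cv,c^3b)=c^{1/2}h(v,b),\qquad J(\lambda,f)=e^{(\lambda^-)^3/(6f)}\,h(\lambda/2,f^+/6).
\]

\begin{prop}\label{prop:bm}
Define
\[
G_t(s,a)=g_t(s,a)\,h\Big(\frac{3a}{t^2}-\frac st,\ \frac a{t^3}\Big)\quad\text{for }a\ge0,
\]
and $G_t=0$ for $a<0$. Then $G_{t+u}(z)=\int G_t(y)g_u^+(y,z)\,dy$ for $a>0$. There are a constant $\gamma>0$ and a function $V$ such that
\begin{align}
t^{1/4}\P_w(\sigma_t\Gamma_t\in dz,\ \zeta>t)&\Rightarrow\gamma h(w)G_1(z)\,dz&&(w\text{ regular}),\label{bmlim}\\
n^{1/4}\P_w(\sigma_nZ_n\in dz,\ \Omega_n^+)&\Rightarrow V(w)G_1(z)\,dz&&(w\in(\delta\Z)^2,\ b\ge0).\label{rwlim}
\end{align}
We have $V(w)>0$ if a positive slope can be reached while $A\ge0$. In particular $V(0)>0$.
\end{prop}

We have not found this closed form of $G_t$ in the literature. The time inversion used to derive it is classical; see \cite{Lachal} for the process with cubic drift.

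\begin{proof}
1.) By scaling, $h_0(v,b)=(6b)^{1/6}\vartheta_0(2v(6b)^{-1/3})$, and $\vartheta_0$ solves the same equation as $\vartheta$. Thus $(\vartheta_0/\vartheta)'$ is a multiple of $e^{x^3/6}\vartheta^{-2}$. Polynomial growth forces this multiple to vanish. So $h_0$ is proportional to $h$.

2.) We extend (K2) to a regular $w$. Let $T$ be the first time that $B=|v|+1$. Then $\P_w(T>t)=O(t^{-1/2})$, and $|\Gamma_T|\le C(1+T)^{1/3}$ on $\{\zeta>T\}$. By (K1), monotonicity and scaling, $\P_y(\zeta>t)\le C|y|^{1/2}t^{-1/4}$. Apply the Markov property at $T$ and dominated convergence. The left side of \eqref{bmlim} then tends to $\E_w[h_0(\Gamma_T);\zeta>T]\,\mathfrak m$. For $b>0$ this factor equals $h_0(w)$, by comparison of total masses. For $b=0$ let $b\downarrow0$.

3.) Put
\[
R(c_0,c_1,c_2,c_3)=\P(I_u+c_0+c_1u+c_2u^2+c_3u^3>0\text{ for all }u>0).
\]
Comparing covariances shows that $(u^3I_{1/u})$ has the law of $(I_u)$. It also shows that $(1-t)^3I_{t/(1-t)}$ has the law of $I$ given $\Gamma_1=0$. The bridge from $w$ to $z$ has mean
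\[
b(1-t)^3+(3b+v)t(1-t)^2+(3a-s)t^2(1-t)+at^3.
\]
Therefore
\begin{equation}\label{gR}
g_1^+(w,z)=g_1(w,z)\,R(b,3b+v,3a-s,a).
\end{equation}
Scaling and inversion give
\begin{equation}\label{Rsym}
R(\eps^3b,\eps v,c_2,c_3)=R(b,v,\eps c_2,\eps^3c_3)=R(\eps^3c_3,\eps c_2,v,b).
\end{equation}
The function $R$ is nondecreasing in each variable. It is log-concave, because Gaussian measures are. It is positive for $c_0,c_3>0$ by the Cameron--Martin theorem, and hence continuous there. So $g_t^+$ is bounded and continuous when both heights are positive.

4.) Put $\mathfrak m_t(\cdot)=t^{-1/4}\mathfrak m(\sigma_t\,\cdot)$. By step 2, scaling and the Markov property, $\mathfrak m_{t+u}$ has the density $G^0_{t+u}(z)=\int\mathfrak m_t(dy)g_u^+(y,z)$, and
\[
\eps^{-1/2}g_{t+u}^+((\eps v,\eps^3b),z)\to h_0(w)G^0_{t+u}(z)\qquad(\eps\to0).
\]
Define $h_1$ by $h_1(3a-s,a)=G_1^0(z)/g_1(z)$. Then \eqref{gR} yields
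\[
\eps^{-1/2}R(\eps^3b,\eps v,c_2,c_3)\to h_0(v,b)\,h_1(c_2,c_3).
\]
Here we dropped $3\eps^3b$ from the second argument, using the monotonicity of $R$ and the continuity of $h_0$. By \eqref{Rsym} the limit also equals $h_0(c_2,c_3)h_1(v,b)$. So $h_1$ is proportional to $h_0$, and $G^0$ is proportional to $G$. Finally, \eqref{rwlim} is (K3) applied at $w+(0,\delta)$.
\end{proof}

We need two integrals of $G$. Let
\[
\mathcal E_L^{\lambda,f}(s,a)=\exp\Big((\lambda+fL)s-fa-\frac12\int_0^L(\lambda+ft)^2dt\Big).
\]
Then $g_L\mathcal E_L^{\lambda,f}$ is the density of $\Gamma_L$ when $B$ has drift $\lambda+ft$. Under this drift, $(3I_L/L^2-B_L/L,\ I_L/L^3)$ tends to $(\lambda/2,f/6)$ in mean square. If $f>0$ or $f=0<\lambda$, then also $I_L>0$ with probability tending to one. Hence
\begin{equation}\label{int1}
\lim_{L\to\infty}\int G_L\,\mathcal E_L^{\lambda,f}=h(\lambda/2,f/6).
\end{equation}
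Now take $\lambda=-fm$ and insert $G_L=\int G_m(y)g^+_{L-m}(y,\cdot)\,dy$. Girsanov's theorem on $[m,L]$ gives
\begin{equation}\label{int2}
\int G_m(y)\,e^{-fy_2}R(y_2,y_1,0,f/6)\,dy=e^{f^2m^3/6}h(-fm/2,f/6)=J(-fm,f).
\end{equation}

\section{Scaling of $S$ and $A$ under the conditioning}\label{sec:scaling}
Put $\chi_t(w)=(1+|w|)^{1/2}t^{-1/4}$.

\begin{lem}\label{lem:apriori}
For all real $w$ with $b\ge0$ we have $\P_w(\Omega_n^+)\le C\chi_n(w)$. Moreover, for each $M$ and $n\ge n_0(M)$,
\[
\E_w\big[\exp\big(Mn^{-1/2}\max_{k\le n}|S_k-v|\big);\ \Omega_n^+\big]\le C_M\,\chi_n(w).
\]
\end{lem}

\begin{proof}
Take $m=m_0+|w|^2$ with a large constant $m_0$. The event $\{S_m\ge m^{1/2},A_m\ge m^{3/2}\}$ is increasing and has probability at least $c$. Harris' inequality and monotonicity give $\P(\Omega^+_{m+n})\ge c\,\P(\Omega_m^+)\P_w(\Omega_n^+)$. The first bound now follows from \eqref{rwlim}.

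Let $Y_j$ be the largest absolute partial sum within the block of steps $(2^{j-1},2^j]\cap[1,n]$, for $0\le j\le\lceil\log_2n\rceil$. Choose weights $\omega_j\asymp(2^j/n)^{1/3}$ with sum one. By Jensen's inequality and independence, the expectation is at most
\[
C\sum_j\omega_j\,\chi_{2^j}(w)\,\E\exp\big(MY_j/(\omega_j\sqrt n)\big).
\]
We have $1/(\omega_j\sqrt n)\le C\min\{2^{-j/2},n^{-1/6}\}$. So the last factor is bounded, by Doob's inequality. Finally, $\sum_j\omega_j2^{-j/4}\le Cn^{-1/4}$.
\end{proof}

\begin{lem}\label{lem:meso}
Let $w_n\in H$ and $r=|w_n|^2$. Suppose that $r\to\infty$, $r=o(n)$, and $\sigma_rw_n$ tends to a regular point $w$. Then
\[
(n/r)^{1/4}\,\P_{w_n}(\sigma_nZ_n\in dz,\ \Omega_n^+)\Rightarrow\gamma h(w)G_1(z)\,dz.
\]
\end{lem}

\begin{proof}
The measures are bounded and tight by Lemma~\ref{lem:apriori}. So it suffices to test a bounded continuous $F\ge0$ that is nondecreasing in both coordinates.

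By Donsker's theorem and \eqref{bmlim}, the assertion holds with $n$ replaced by $m$, provided that $m/r\to\infty$ slowly enough. Choose such an $m=o(n)$ and put
\[
U_n(y)=(n/m)^{1/4}\,\E_{\sigma_m^{-1}y}[F(\sigma_nZ_{n-m});\ \Omega_{n-m}^+].
\]
These functions are nondecreasing and bounded by $C(1+|y|)^{1/2}$. By Helly's theorem a subsequence converges to some $U$ at its continuity points, hence almost everywhere. At such a point $y$, monotonicity gives $U_n(y_n)\to U(y)$ whenever $y_n\to y$.

Now apply the Markov property at time $m$. Lemma~\ref{lem:apriori} supplies uniform integrability. Starting from $0$ and using \eqref{rwlim} at times $m$ and $n$, we find $\int UG_1=\int FG_1$. Starting from $w_n$, we find the limit $\gamma h(w)\int UG_1$.
\end{proof}

\begin{prop}\label{prop:diff}
Fix $w\in(\delta\Z)^2$ with $b\ge0$, and let $z\in H$.

(a) Suppose that $|z|\to\infty$, $|z|^2=O(n)$, and $\sigma_{|z|^2}z^*$ tends to a regular point. Then
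\[
K_n(w,z)=d^2(V(w)+o(1))\,G_n(z).
\]

(b) If $z$ is fixed, then $n^{5/2}K_n(w,z)\to d^2\sqrt3\,V(w)V(z^*)/(\pi\gamma)$.
\end{prop}

\begin{proof}
First let $\sigma_ny_n\to y$ and $\sigma_ny_n'\to y'$, where both limits have positive height. We claim that
\begin{equation}\label{middle}
n^2K_n(y_n,y_n')\to d^2g_1^+(y,y').
\end{equation}
Drop the constraint on the last $\eps n$ steps. By the block bound, this changes the left side by at most $C$ times the probability that the walk from $(y_n')^*$ leaves $\{A\ge0\}$ within $\eps n$ steps. This is small with $\eps$. By Proposition~\ref{prop:llt} and Donsker's theorem, the modified expression tends to $d^2\E_y[g_\eps(\Gamma_{1-\eps},y');\zeta>1-\eps]$. Letting $\eps\to0$ proves \eqref{middle}.

With $m=\lfloor n/3\rfloor$, time reversal gives
\begin{equation}\label{three}
\begin{split}
K_n(w,z)&=\sum_{y,y'}K_m(w,y)\,K_{n-2m}(y,(y')^*)\,K_m(z^*,y')\\
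&\le Cn^{-2}\,\P_w(\Omega_m^+)\,\P_{z^*}(\Omega_m^+).
\end{split}
\end{equation}
Write $\check y=(-y_1,y_2)$. Suppose that $c_n^{-1}\P_{z^*}(\sigma_nZ_m\in\cdot,\Omega_m^+)$ converges weakly to an absolutely continuous measure $\Pi$. Then \eqref{rwlim}, \eqref{middle} and \eqref{three} give
\[
c_n^{-1}n^{9/4}K_n(w,z)\to d^2V(w)\int G_{2/3}(\check y)\,\Pi(dy).
\]

If $\sigma_nz^*$ tends to a regular point $x$, take $c_n=1$ and use Donsker's theorem. Since $g_t^+(x,y)=g_t^+(\check y,\check x)$, the integral is
\[
\int G_{2/3}(\check y)\,\P_x(\Gamma_{1/3}\in dy,\ \zeta>1/3)=G_1(\check x).
\]
This holds first for positive height and then by continuity. It proves (a) when $|z|^2\asymp n$. Scaling $x$ to $0$ in the last identity and using \eqref{bmlim}, we also get
\[
\gamma\int G_{2/3}(\check y)G_{1/3}(y)\,dy=\sqrt3/\pi.
\]

If $|z|^2=o(n)$ in (a), Lemma~\ref{lem:meso} applies with $c_n=\gamma h(z^*)n^{-1/4}$ and $\Pi=G_{1/3}$. The claim follows because $G_n(z)\sim(\sqrt3/\pi)n^{-5/2}h(z^*)$. For (b), use \eqref{rwlim} at $z^*$.
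\end{proof}

\section{The pinned process under a linear tilt}\label{sec:tilt}
In this section a \emph{tilt} $(n,\lambda,f)$ is any sequence of the form \eqref{form} that is bounded by $\beta'$. It need not be optimal. Put
\[
\ell=n-t_*,\qquad r=(\lambda^++|f|^{1/3})^{-2},\qquad
\Phi(z)=(\lambda+f(n+1))s-fa-\sum_{j=1}^n\Lambda(\lambda_j).
\]
Let $\bar z=(\bar s,\bar a)$ be the tilted mean of $Z_n$ started from $0$. Let $\Sigma$ be the covariance contributed by the steps $j>t_*$. For $w\in(\delta\Z)^2$ with $v,b\ge0$ define
\[
\rho_w(\lambda)=\lambda^{-1/2}e^{\lambda v}\,\P_w^\lambda(\Omega_\infty^+),\qquad\rho_w(0)=V(w).
\]

\begin{prop}\label{prop:tilt}
The function $\rho_w$ is continuous on $[0,\beta']$, and $\rho_w(\lambda)\le Ce^{\lambda v}(1+|w|)^{1/2}$. Along any sequence of tilts with $\ell/r\to\infty$ and $\bar a\ge0$, the following hold.

(a) For all $w$ as above and all $z$,
\[
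e^{\Phi(z)}K_n(w,z)\le Ce^{\lambda^+v+|f|(v+b)}(1+|w|)^3J(\lambda,f)\,\ell^{-2}.
\]
If $\lambda\ge0$, the right side may be divided by $1+(s-\bar s)^2/\ell$.

(b) Let $w$ be fixed and let $\sigma_\ell(z-\bar z)$ be bounded. Suppose that $z=\bar z$ or $\bar a/\ell^{3/2}\to\infty$. Then
\[
e^{\Phi(z)}K_n(w,z)\sim d^2\rho_w(\lambda^+)\,J(\lambda,f)\,\nn_\Sigma(z-\bar z).
\]
\end{prop}

Note that $r\ge c$. Hence $\ell\to\infty$ and $f\to0$ along such a sequence.

\subsection{An auxiliary lemma}

\begin{lem}\label{lem:affine}
Let $\Q$ tilt the $j$-th step by $\lambda+fj\in[-\beta',\beta']$, where $\lambda\ge0$ or $-9f^{1/3}\le\lambda<0$. Let $\bar z$ and $\Sigma$ refer to $\Q$ and to all $n$ steps. Assume that $n/r\to\infty$, $\bar a\ge0$ and $b\ge0$.

(a) $\big(1+(s-\bar s)^2/n\big)\,\Q_w(\Omega_n^+,Z_n=z)\le C(1+v^2)\chi_r(w)n^{-2}$.

(b) Let $|w|^2=O(r)$, and let $z$ be as in Proposition~\ref{prop:tilt}(b) with $\ell=n$. For every large fixed $L$,
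\[
\big|\Q_w(\Omega_n^+,Z_n=z)-d^2\Q_w(\Omega_{Lr}^+)\nn_\Sigma(z-\bar z)\big|\le\big(C/L+o(1)\big)\chi_r(w)n^{-2}.
\]
\end{lem}

\begin{proof}
Let $(\bar s_k,\phi_k)$ be the mean of $Z_k$ started from $0$. Put $Y_k=\max_{j\le k}|S_j-v-\bar s_j|$. We first show that
\begin{equation}\label{moment}
\E^{\Q}_w\big[1+Y_k^2/k;\ \Omega_r^+\big]\le C\chi_r(w),\qquad r\le k\le n.
\end{equation}
For bounded $r$ this is Doob's inequality. Otherwise the first $r$ tilts are $O(r^{-1/2})$. By \eqref{parts}, the density of $\Q$ on these steps is at most $\exp(Cr^{-1/2}\max_{j\le r}|S_j-v|)$. So Lemma~\ref{lem:apriori} gives the case $k=r$. The later steps are independent of $\Omega_r^+$, and Doob's inequality applies to them.

Write $S_n-\bar s$ as $v$ plus the centred sums over the two halves of the steps. Each half, together with the first $r$ steps, leaves a free block of length of order $n$. Thus (a) follows from \eqref{moment} and the block bound.

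For (b) we need two bounds on the mean. For some $L_0$,
\begin{equation}\label{mean}
\begin{aligned}
\phi_k&\ge ck^2r^{-1/2}&&(L_0r\le k\le n/2),\\
\phi_k&\ge c\bar a+c(n-k)nr^{-1/2}&&(n/2\le k\le n).
\end{aligned}
\end{equation}
If $f\ge0$, then $\phi_k\asymp(\lambda^++fk)k^2$ for $k\ge L_0r$, and \eqref{mean} follows. If $f<0$, then $\bar a\ge0$ forces $|f|\le C\lambda/n$. Hence $|f|=o(r^{-3/2})$ and $\lambda\sim r^{-1/2}$. In this case $\phi_k\asymp\lambda k^2$ up to the time $\min\{n,\lambda/|f|\}\ge cn$, and $\phi$ is concave afterwards. Again \eqref{mean} follows.

Suppose that $A_k<0$ for some $k\in(Lr,n/2]$. Then $Y_k\ge ckr^{-1/2}$. Chebyshev's inequality and \eqref{moment}, summed over dyadic ranges of $k$, give
\begin{equation}\label{escape}
\Q_w(\Omega_{Lr}^+\setminus\Omega_{n/2}^+)\le C\chi_r(w)/L.
\end{equation}
The condition $Z_n=z$ adds a factor $Cn^{-2}$, by the block bound.

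Next let $Y=\max_{k\ge n/2}|\sum_{j>k}(X_j-\Lambda'(\lambda+fj))|$. On $\{Z_n=z\}$ we have, for $k\ge n/2$,
\[
A_k\ge\phi_k-|a-\bar a|-(n-k)(|s-\bar s|+Y).
\]
By \eqref{mean} and the assumptions on $z$, a negative value forces $Y\ge cnr^{-1/2}$. This has probability $O(r/n)$. Using $\Omega_r^+$ and the free block $(r,n/2]$, we see that such paths contribute $o(\chi_r(w)n^{-2})$.

It remains to evaluate $\Q_w(\Omega_{Lr}^+,Z_n=z)$. Condition on the first $Lr$ steps and apply Proposition~\ref{prop:llt} to the others. By \eqref{moment}, the first steps have a negligible effect on the mean and the covariance on the scale $\sigma_n$. This proves (b).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tilt}}
\emph{Case 1: $t_*\le9r$.} Use the affine tilt $\Q$ of Lemma~\ref{lem:affine}. It differs from the given tilt only in $O(r)$ steps, each time by $O(r^{-1/2})$. So the mean and the covariance agree asymptotically on the scale $\sigma_\ell$. If the two tilts differ, then $f>0$ and $\bar a\ge cf\ell^3\gg\ell^{3/2}$, so the hypothesis on $z$ is preserved. By \eqref{parts},
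\begin{equation}\label{change}
e^{\Phi(z)}K_n(w,z)=\exp\Big((\lambda+f)v-fb+\sum_{1\le j\le t_*}\Lambda(\lambda+fj)\Big)\,\Q_w(\Omega_n^+,Z_n=z).
\end{equation}
The sum is bounded, and for $\lambda<0$ it equals $|\lambda|^3/(6f)+o(1)$. Since $J(\lambda,f)\asymp r^{-1/4}$, part (a) follows from Lemma~\ref{lem:affine}(a).

For (b) we need the limit of $\Q_w(\Omega_{Lr}^+)$. If $r$ is bounded, then $\lambda$ tends to some $\lambda_\infty>0$. The limit, followed by $L\to\infty$, is $\P_w^{\lambda_\infty}(\Omega_\infty^+)$, as required.

If $r\to\infty$, let $(\lambda r^{1/2},fr^{3/2})\to(\lambda_\infty,f_\infty)$. Then $f_\infty>0$, or $f_\infty=0$ and $\lambda_\infty=1$. The density of $\Q$ on the first $Lr$ steps is a function of $\sigma_rZ_{Lr}$. It converges locally uniformly to $\mathcal E_L^{\lambda_\infty,f_\infty}$. So \eqref{rwlim} and Lemma~\ref{lem:apriori} give
\[
r^{1/4}\Q_w(\Omega_{Lr}^+)\to V(w)\int G_L\,\mathcal E_L^{\lambda_\infty,f_\infty}.
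\]
Now (b) follows from Lemma~\ref{lem:affine}(b), \eqref{int1} and \eqref{change}.

For $f=0$ we may let $n\to\infty$ in \eqref{escape}. The two limits just computed then show that $\rho_w$ is continuous, including at $0$. The bound on $\rho_w$ follows from \eqref{moment}.

\emph{Case 2: $t_*>9r$.} Here $r=f^{-2/3}\to\infty$. Put $m=\lfloor t_*\rfloor$ and $\lambda'=\lambda_{m+1}\in(0,f]$. Let $\Q$ be the affine tilt of the last $n-m$ steps. Then
\begin{equation}\label{flat}
e^{\Phi(z)}K_n(w,z)=\sum_{y\in H}K_m(w,y)\,e^{\lambda'y_1-fy_2}\,\Q_y(\Omega_{n-m}^+,Z_{n-m}=z).
\end{equation}
Write $\hat y=\sigma_ry$. Use \eqref{three}, then Lemma~\ref{lem:apriori} after time $r$, and then the Cauchy--Schwarz inequality. This gives
\[
K_m(w,y)\le C(1+|w|)^{1/2}r^{1/4}m^{-5/2}(1+|\hat y|)^{1/2}\,\P_{y^*}(A_r\ge0)^{1/2}.
\]
The last factor in \eqref{flat} is at most $C\ell^{-2}\Q_y(A_r\ge0)$.

The exponential in \eqref{flat} is at most $1$ on $H$. If $|\hat y_1|\le4(1+\hat y_2)$, it is at most $Ce^{-\hat y_2/2}$. Otherwise one of $\P_{y^*}(A_r\ge0)$ and $\Q_y(A_r\ge0)$ decays faster than any power of $|\hat y_1|$, by Markov's inequality. In all cases the summand is at most
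\begin{equation}\label{dom}
C(1+|w|)^{1/2}r^{1/4}m^{-5/2}\ell^{-2}(1+|\hat y|)^{-5}.
\end{equation}
The last factor is integrable, and the points $\hat y$ have density $r^2/d^2$. Since $r^{9/4}m^{-5/2}\asymp J(\lambda,f)$, part (a) follows.

For (b), let $\hat y$ converge to a point of positive height. By Proposition~\ref{prop:diff}, $K_m(w,y)\sim d^2V(w)G_m(y)$. By Lemma~\ref{lem:affine}(b) and Donsker's theorem with drift,
\[
\Q_y(\Omega_{n-m}^+,Z_{n-m}=z)\sim d^2R(y_2,y_1,0,f/6)\,\nn_\Sigma(z-\bar z).
\]
The bound \eqref{dom} passes to the Brownian integrand for each value of $m/r\ge9$, with the same constant. So dominated convergence applies both to the sum and to the corresponding integral, also when $m/r\to\infty$. By \eqref{int2}, the sum is asymptotic to $d^2V(w)J(-fm,f)\nn_\Sigma(z-\bar z)$. Finally, $J(-fm,f)\sim J(\lambda,f)$.\qed

\section{Proof of the main theorems}\label{sec:proofs}
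\subsection{Proof of Theorem~\ref{thm:main}}
Part (c) follows from Propositions~\ref{prop:llt} and~\ref{prop:diff}(b), with limit $V(0)V(z^*)/\gamma$. To see that $V(z^*)>0$, pick a support point $x\ge\Lambda'(\beta)$. The path from $z^*$ with all steps equal to $x$ dominates the reversed minimiser. So it stays nonnegative and reaches a positive slope.

For (a) and (b), use the optimal tilt. Then $z=\bar z$, and $\Phi(z)=\cI$ by \eqref{parts}. Also $\cI\asymp\sum\lambda_j^2$.

\emph{Case 1: $\cI\to\infty$.} Then $\ell/r\to\infty$, and Proposition~\ref{prop:tilt} gives
\begin{equation}\label{large}
K_n(0,z)\sim\frac{d^2e^{-\cI}}{2\pi\sqrt D}\,\rho(\lambda^+)J(\lambda,f).
\end{equation}
If $\lambda\ge0$, the first factor is asymptotic to $\P(Z_n=z)$ by Proposition~\ref{prop:llt}. Since $\lambda/n=o(r^{-3/2})$, we may replace $f$ by $f+3\lambda/n$ in $J$. This is (a).

If $\lambda<0$, we need $\theta^{5/2}J(\theta\lambda,f)\sim J(\lambda,f)$. This is clear if $\theta\to1$. Otherwise $\theta t_*\ge c\ell\gg r$, and both sides are asymptotic to $f|\lambda|^{-5/2}$. This is (b).

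\emph{Case 2: $\cI$ is bounded.} Since $|z|\to\infty$, we have $\ell\to\infty$. Hence $\eta=\max|\lambda_j|=O(\ell^{-1/2})$ and $|z|^2=O(\ell)$. Also $\Lambda'(\lambda_j)=\lambda_j+O(\eta^2)$.

Let $\lambda\ge0$. Put $s'=\lambda n+fn^2/2$ and $a'=\lambda n^2/2+fn^3/6$. Then
\[
s-s'=O(\eta^2n+\eta),\qquad a-a'=O(\eta^2n^2+\eta n),\qquad\eta n\asymp|s|+a/n=O(|z|).
\]
So $s-s'=O(1)$ and $a-a'=O(|z|^2)$. Since $3a'/n-s'=\lambda n/2\ge0$, we have $s\le Ca^{1/3}+O(1)$. Thus all limit points of $\sigma_{|z|^2}z^*$ are regular. Propositions~\ref{prop:llt} and~\ref{prop:diff} give
\begin{align*}
\P(\Omega_n^+\mid Z_n=z)&\sim V(0)\,n^{-1/2}h(3a/n-s,a)\\
&\sim V(0)\,n^{-1/2}h(\lambda n/2,(a')^+)=V(0)J(\lambda,f+3\lambda/n).
\end{align*}
As $\lambda\to0$, this is (a).

Let $\lambda<0$. Then $s\sim f\ell^2/2$, $a\sim f\ell^3/6$, $D\sim\ell^4/12$ and $\cI=f^2\ell^3/6+o(1)$. In particular $s^3=O(a)$, so Proposition~\ref{prop:diff} applies again. Substitution gives
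\[
g_n(z)\sim\frac{\sqrt3}{\pi n^2}\,e^{-\cI+|\theta\lambda|^3/(6f)},\qquad
h\Big(\frac{3a}{n^2}-\frac sn,\frac a{n^3}\Big)\sim\theta^{1/2}h\Big(\frac{\theta\lambda}2,\frac f6\Big).
\]
Since $\sqrt3/(\pi n^2)\sim\theta^2/(2\pi\sqrt D)$, this is (b).\qed

\subsection{Proof of Theorem~\ref{thm:srw}}
1.) We first justify the claim about forced steps. The quantity $e_k=A_k-S_k(S_k+1)/2$ is unchanged by an up-step. A down-step at time $k$ adds $2S_k+1$ to it. On $\Omega_n^+$ it is nonnegative at the zeros of $S$, and hence whenever $S_k\ge0$. So for $s>0$ a final down-step requires $e_n\ge2s+1$, that is, $a>s(s+5)/2$.

Now let $z$ be non-degenerate. Let $a_+(s')$ be the final height of the profile with curvatures $1,\dots,1,x,-1,\dots,-1$ and final slope $s'$. This profile is nonnegative if $a_+(s')\ge0$. The function $a_+$ is continuous and increasing, and $a<a_+(s)$.

For $s'=(1+\eps)s$ with small $\eps$ there is also a low nonnegative profile. If $s>0$, take curvatures $0,\dots,0,x,1,\dots,1$. The final height is then close to $s(s+1)/2<a$. If $s\le0$, take a multiple of the profile with $a_+=0$. A convex combination of the high and the low profile reaches $(1+\eps)z$. Divide it by $1+\eps$ and apply Lemma~\ref{lem:tilt}(d). This shows that the optimal tilt is finite.

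By Theorem~\ref{thm:main} we may assume that $\max|\lambda_j|\to\infty$. Let $\Q$ be the tilted law. The steps have means $\tanh\lambda_j$ and variances $\Lambda''(\lambda_j)\asymp e^{-2|\lambda_j|}$.

2.) \emph{Suppose that $\lambda$ is bounded above.} Since $a\ge0$, we have $f>0$ and $f\ell\to\infty$. Along the minimiser, $e_j$ has increments $(1-x_j)(\bar s_j-x_j/2)$, where $x_j=\tanh\lambda_j$. Hence
\[
2s<a-s(s+1)/2\le C(1+f^{-2}).
\]
As $|z|\to\infty$, it follows that $f\to0$.

Put $m=\lfloor t_*+1/f\rfloor$. The tilt $(m,\lambda,f)$ is bounded and satisfies the hypotheses of Proposition~\ref{prop:tilt}. Denote its data by $\Phi$, $\bar y$ and $\Sigma$. Reconstruct the path on $[m,n]$ backwards from $z$, using the steps $j>m$. Let $Y$ be its state at time $m$, and let $E$ be the event that it is nonnegative. By \eqref{parts},
\[
e^{\cI}K_n(0,z)=\E^{\Q}\big[e^{\Phi(Y)}K_m(0,Y);\ E\big].
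\]
The variances decay exponentially on the scale $1/f$. So the maximal distance of the reconstructed path from the minimiser has mean $O(f^{-3/2})$. The minimiser is at least $cf^{-2}$ on $[m,n]$. Hence $\Q(E)\to1$.

By Lyapunov's theorem, $\sigma_{1/f}(Y-\bar y)$ is asymptotically normal. Moreover $\det(\Sigma+\operatorname{Cov}Y)=D$. So Proposition~\ref{prop:tilt} and dominated convergence give \eqref{large}. For $\lambda\ge0$, the same argument with Proposition~\ref{prop:llt} gives $\P(Z_n=z)\sim d^2e^{-\cI}/(2\pi\sqrt D)$. We conclude as after \eqref{large}.

3.) \emph{Suppose that $\lambda\to\infty$.} Let $p_j=\Q(X_j=-1)$. Every path ending at $z$ has $k=\sum p_j\ge1$ down-steps, and their times add up to $\sum jp_j$. The bound $k\ge1$ forces $f^+\to0$. So the right side of (a) tends to $1$, and we must show that $\Q(\Omega_n^+\mid Z_n=z)\to1$.

Let $W=\min\{n,1/|f|\}$ and $\vv=\sum\Lambda''(\lambda_j)$. Let $j_0\le n$ be maximal with $\lambda_{j_0}\ge0$. The condition $a\ge0$ gives $j_0\ge n/6$. The minimiser satisfies $\phi_j\ge cj^2$ for $j\le j_0$. By concavity, $\phi_j\ge cn(n-j)$ for $j\ge j_0$.

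\emph{Let $W$ be bounded.} Then $f<0$. With $m=n-k$ we have $m=j_0+O(1)$, and $\sum_j(j-m)(1_{\{j>m\}}-p_j)$ is bounded. On $\{Z_n=z\}$ this sum does not change when $p_j$ is replaced by $1_{\{X_j=-1\}}$. All its terms are nonnegative. So all steps before $m-C$ go up and all steps after $m+C$ go down. Thus $A$ first increases and is then concave, and $\Omega_n^+$ holds.

From now on let $W\to\infty$. The variances are of order $\vv/W$ on a window of length of order $W$. This window is $[1,W]$ if $f\ge0$, and $[j_0-W/7,j_0]$ if $f<0$. Away from it the variances decay exponentially on the scale $W$. Let $m$ be its midpoint.

\emph{Let $\vv\ge W^{1/5}$.} The characteristic function of the $j$-th step is at most $\exp(-c\Lambda''(\lambda_j)\|t\|^2)$. Apply \eqref{fourier} to either half of the window, measuring time from $m$. The characteristic function of that half is at most
\[
e^{-c\vv}+e^{-c\vv(t_1^2+W^2t_2^2)}.
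\]
So each half satisfies a block bound with constant $C/(\vv W)$. As in Proposition~\ref{prop:llt}, we also get $\Q(Z_n=z)\asymp1/(\vv W)$. It therefore suffices to show that two events have vanishing $\Q$-probability: the forward path becomes negative by time $m$, or the path reconstructed from $z$ becomes negative after $m$.

The first event requires $|S_j-\bar s_j|\ge cj$ for some $j$. By the H\'ajek--R\'enyi inequality its probability is at most $C\sum\Lambda''(\lambda_j)j^{-2}\to0$. Consider the second event. If $f\ge0$, the maximal deviation from $\phi$ has mean $O(W^{3/2})$, while $\phi_j\ge cW^2$. If $f<0$, then $m\ge cn$. The deviation at $j$ is then at most $n-j$ times a variable of order $\sqrt n$, while $\phi_j\ge cn(n-j)$. In both cases the probability vanishes.

\emph{Let $\vv<W^{1/5}$.} Then all $\lambda_j$ are large and positive. So $k\le\vv$ and $p_j\le Ck/W$. On $\{Z_n=z\}$ the last down-step therefore occurs after time $cW$. If $\Omega_n^+$ fails, the first down-step occurs by time $k$. Move the first one forward and the last one backward by the same amount $u\le cW/3$, so that both replace up-steps. This preserves $Z_n$, and there are at least $cW/3-2k-1$ choices of $u$. Each resulting path arises in at most $k^3$ ways. The conditional law is uniform, so $\Omega_n^+$ fails with conditional probability $O(k^3/W)\to0$.\qed

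\subsection{Proof of Theorem~\ref{thm:two}}
1.) \emph{Scales.} Put $N=\eta\sqrt n$ and $r_0=nN^{-2/3}$. The minimiser has curvatures $O(\eta)$, touches zero, and has height at least $\eps\eta n^2$ at both ends. So both arms have length of order $n$, and
\[
|f_i|\le C\eta/n=Cr_0^{-3/2},\qquad\mu^++nf_i^+\ge c\eta.
\]
In particular $N\ge cn^{3/2}f\to\infty$, $D_i\asymp n^4$ and $q\asymp1/n$. Along a subsequence,
\begin{equation}\label{alt}
\text{either}\quad\mu\ge c\eta,\qquad\text{or}\quad\mu^+=o(\eta)\ \text{ and }\ f_1,f_2\asymp\eta/n.
\end{equation}
By \eqref{Jasym}, the right side of the theorem is at least $ce^{-\cI}n^{-2}N^{-3}$.

2.) \emph{Location of the minimum.} Let $t$ be the first time at which $A_{-1},\dots,A_n$ is minimal. Let $\mathcal T$ be the set of times within $nN^{-1/8}$ of $[t_1,t_2]$. Applying \eqref{mean} to each arm shows that $\phi\ge cN^{1/12}n^{3/2}$ outside $\mathcal T$. Since $A_t\le A_{t_1}$, the event $t\notin\mathcal T$ implies $\max|A_k-\phi_k|\ge cN^{1/12}n^{3/2}$.

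On $\{Z_n=z\}$, each half of the path is determined by its own steps. Use high moments for one half and the block bound for the other. Under the optimal tilt $\Q$, the event then has probability $O(n^{-2}N^{-4})$. By \eqref{parts},
\[
d\P/d\Q=e^{-\cI-\sum\nu_kA_k}\le e^{-\cI}\qquad\text{on }\Omega_n^+\cap\{Z_n=z\}.
\]
So only $t\in\mathcal T$ matters.

3.) \emph{Decomposition.} Write $A_t=m\ge0$, $S_t=-x<0$ and $S_{t+1}=y\ge0$. Put $w_x'=(x,x-\delta)$ and $w_y=(y,y)$. Reversing the left part of the path, we see that the contribution of $t$ is
\begin{equation}\label{decomp}
\sum_{m,x,y}\P(X=x+y)\,K_t\big(w_x',w^*-(0,m+\delta)\big)\,K_{n-t-1}\big(w_y,z-(0,m)\big).
\end{equation}
Here $m$ and $y$ run through cosets of $d\Z$ determined by $t$.

Put $\alpha_i=\lambda^{(i)}_{t+1}$ and $J_i=J(\alpha_i,f_i)$. We apply Proposition~\ref{prop:tilt} to the two kernels, with the tilts $(t,\alpha_1,f_1)$ and $(n-t-1,\alpha_2,f_2)$. By \eqref{alt}, $\alpha_i<0$ implies $f_i>0$. Each tilt arises from that of an arm by adding or removing $o(n)$ tilted steps and any number of untilted ones. So $\ell\asymp n$, $r\le Cr_0$ and $\bar a\ge cNn^{3/2}$, and the proposition applies.

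Let $\Phi_1$ and $\Phi_2$ be the corresponding functions. By \eqref{parts} and Lemma~\ref{lem:tilt}(c),
\[
\Phi_1(w^*)+\Phi_2(z)=\cI+\Lambda(\lambda_{t+1})+\Delta(t),\qquad
\Delta(t)=\sum_j\big|\Lambda((\lambda_j^{(1)})^+)-\Lambda((\lambda_j^{(2)})^+)\big|,
\]
where $j$ runs strictly between $t_0$ and $t+1$. Lowering the endpoints as in \eqref{decomp} adds $fm+f_1\delta$.

Write \eqref{decomp} as $e^{-\cI-\Delta(t)}T(t)$. Since $\alpha_i^+\le\beta$, the bounds of Proposition~\ref{prop:tilt}(a) are summable in $x$ and $y$. They give
\begin{equation}\label{Tbound}
T(t)\le Cf^{-1}n^{-4}J_1J_2.
\end{equation}
The sum $\sum_me^{-fm}\sim1/(df)$ is carried by $m=O(1/f)=o(n^{3/2})$. Suppose that $\alpha_i^+-\mu^+\to0$, and that $w^*$ and $z$ stay within bounded $\sigma_n$-distance of the respective means. Then Proposition~\ref{prop:tilt}(b) gives
\begin{equation}\label{Tasym}
T(t)=d^3f^{-1}(c(t)+o(1))\,J_1J_2\,\nn_1\nn_2.
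\end{equation}
Here $\nn_1$ and $\nn_2$ are the two normal factors at $w^*$ and $z$, and
\[
c(t)=\sum_{x,y}\P(X=x+y)\,e^{-\Lambda(\mu^+)}\rho_{w_x'}(\mu^+)\,\rho_{w_y}(\mu^+).
\]

4.) \emph{The constant.} As $t$ increases, the coset of $y$ runs periodically through all $d/\delta$ cosets in $\delta\Z$. We claim that $c(t)$ has average $\kappa/(d\mu)$ over a period. By continuity it suffices to take $\mu>0$. The claim then reads
\[
\sum_{x>0,\,y\ge0}\P^\mu(X=x+y)\,\P^\mu_{w_x'}(\Omega_\infty^+)\,\P^\mu_{w_y}(\Omega_\infty^+)=\kappa/\delta,
\]
with $x,y\in\delta\Z$.

Take a two-sided i.i.d.\ sequence of steps under $\P^\mu$. For $u\in\delta\Z$, let $\tau(u)$ be the first time at which the two-sided path with $S_0=u$ attains its minimum. The numbers $\#\{u:\tau(u)=t\}$ form a stationary ergodic sequence in $t$, and their mean is the left side above. The walk $S$ changes sign at $\tau(u)$. So the law of large numbers gives $\tau(u)\sim-u/\kappa$ as $|u|\to\infty$. The ergodic theorem now proves the claim.

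In the sums below the other factors vary slowly in $t$. We may therefore replace $c(t)$ by its average.

5.) \emph{The case $\mu\sqrt{r_0}\to\infty$.} Put $\xi=t+1-t_0$ and $\omega=(\kappa f+\kappa^2q)^{-1/2}$. By \eqref{alt}, $\omega\asymp(\mu\eta/n)^{-1/2}$. Hence $\omega\to\infty$, $\omega=o(r_0)$ and $\omega\eta/n=o(\mu)$.

Let $\xi=O(\omega)$. Then $\alpha_i\sim\mu$, $J_1J_2\sim\mu$ and $\Delta(t)=\kappa f\xi^2/2+o(1)$. Each endpoint is the tilted mean for a start with slope $\pm\kappa\xi+o(\sqrt n)$ and height $o(n^{3/2})$. Therefore
\[
\nn_1\nn_2\sim\frac{e^{-q\kappa^2\xi^2/2}}{4\pi^2\sqrt{D_1D_2}}.
\]

We check that larger $|\xi|$ are negligible. In the first alternative of \eqref{alt}, $J_1J_2\le C\mu$. The last sentence of Proposition~\ref{prop:tilt}(a) then improves \eqref{Tbound} by a factor $(1+\xi^2/\omega^2)^{-1}$. In the second alternative, $J_1J_2\le C\mu(1+|\xi|/\omega)$, and the convexity of $\Lambda$ gives $\Delta(t)\ge c\xi^2/\omega^2-C$. So dominated convergence applies, and
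\[
K_n(w,z)\sim e^{-\cI}\,\frac{d^2\kappa}f\,\frac{\sqrt{2\pi}\,\omega}{4\pi^2\sqrt{D_1D_2}}.
\]
This is the assertion, because here $J(\mu,f_1f_2/f)\sim\sqrt\mu$.

6.) \emph{The case $\mu\sqrt{r_0}\le C$.} Put $\bar f=f_1f_2/f$. Now $f_1,f_2,\bar f\asymp r_0^{-3/2}$, $\kappa/\mu\to1$ and $\kappa q=o(f)$. For all $t$,
\[
\alpha_1/f_1+\alpha_2/f_2=\mu/\bar f.
\]
Fix a large $M$. If $\alpha_1,\alpha_2\le Mr_0^{-1/2}$, then each tilt differs from that of its arm by $O(r_0)$ tilted steps of size $O(r_0^{-1/2})$. So \eqref{Tasym} holds with $\nn_1\nn_2\sim(4\pi^2\sqrt{D_1D_2})^{-1}$, and
\begin{equation}\label{Delta}
\Delta(t)=\frac{(\alpha_1^+)^3}{6f_1}+\frac{(\alpha_2^+)^3}{6f_2}-\frac{(\mu^+)^3}{6\bar f}+o(1).
\end{equation}
If instead $\alpha_2>Mr_0^{-1/2}$, then
\[
\Delta(t)\ge c(\alpha_2\sqrt{r_0})^3,\qquad J_2\le C\sqrt{\alpha_2},\qquad J_1\le CJ(\mu,\bar f).
\]
The last bound uses $\alpha_1/f_1\le\mu/\bar f$ and \eqref{Jasym}. These $t$ contribute at most $\eps_Mf^{-1/2}J(\mu,\bar f)$ to $\sum_te^{-\Delta(t)}J_1J_2$, where $\eps_M\to0$ as $M\to\infty$. The same holds for large $\alpha_1$, and for the corresponding parts of the integral below.

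The function $\mathfrak a(x)=(2\pi)^{-1/2}e^{-x^3/6}\vartheta(x)$ equals $\frac12\mathcal A(x/2)$, where
\[
\mathcal A(y)=2e^{-2y^3/3}\big(y\Ai(y^2)-\Ai'(y^2)\big).
\]
This is the map-Airy density, a strictly stable probability density of index $3/2$ \cite{BFSS}. So the densities $\mathfrak a_u(x)=u^{-2/3}\mathfrak a(u^{-2/3}x)$ form a convolution semigroup. By definition,
\[
e^{-(x^+)^3/(6f_i)}J(x,f_i)=\sqrt{2\pi/f_i}\;\mathfrak a_{1/f_i}(x/f_i).
\]
Using \eqref{Delta} and $1/f_1+1/f_2=1/\bar f$, we obtain
\begin{align*}
\sum_te^{-\Delta(t)}J_1J_2
&\sim e^{(\mu^+)^3/(6\bar f)}\frac{2\pi}{\sqrt{f_1f_2}}\int\mathfrak a_{1/f_1}(x)\,\mathfrak a_{1/f_2}(\mu/\bar f-x)\,dx\\
&=e^{(\mu^+)^3/(6\bar f)}\frac{2\pi}{\sqrt{f_1f_2}}\,\mathfrak a_{1/\bar f}(\mu/\bar f)=\sqrt{2\pi/f}\;J(\mu,\bar f).
\end{align*}
Multiplying by $d^2e^{-\cI}/(4\pi^2f\sqrt{D_1D_2})$ gives the assertion.\qed

\end{document}
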